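\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Uniqueness and non-uniqueness of solutions of the anisotropic
fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0<m_1,\dots,m_n<1$ and let $\mu_1,\dots,\mu_k$ be the distinct values
of these exponents, with multiplicities $n_1,\dots,n_k$. We prove that the
equation $u_t=\sum_i\p_i^2(|u|^{m_i-1}u)$ in $\R^n\times(0,T)$ has a unique
solution for every locally bounded initial value, with no condition at
infinity, if and only if $\sum_j\min(n_j,2)(1-\mu_j)\le2$. This gives the
exact range of validity of the Herrero--Pierre uniqueness theorem for
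anisotropic fast diffusion. When the condition fails we also find a bounded
smooth source term for which the Cauchy problem has two bounded positive
classical solutions.
\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{CP}
\left\{\begin{aligned}
u_t&=\A u+f&&\mbox{in }\R^n\times(0,T),\\
u(x,0)&=u_0(x)&&\mbox{in }\R^n,
\end{aligned}\right.
\end{equation}
where
\[
\A u=\sum_{i=1}^n\p_i^2\Phi_i(u),\qquad \Phi_i(s)=|s|^{m_i-1}s,\qquad 0<m_i<1.
\]
Equations of this form are used as models for flow in anisotropic media
\cite{SJ}, \cite{FVV}. When all the exponents are equal to $m$ and $f=0$,
\eqref{CP} is the fast diffusion equation. M.A.~Herrero and M.~Pierre
\cite{HP} proved that this equation is solvable for every locally integrable
initial value, and that solutions with $u_t\in L^1_{loc}$ are unique. No
assumption on the sign or the growth of the solution is needed. An elliptic
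counterpart is due to H.~Brezis \cite{B}; see also \cite{BPQ} for a recent
result on the regularity of $u_t$. The theorem of \cite{HP} holds for all
$0<m<1$. It includes the very fast range $m<(n-2)/n$, where solutions can lose
mass at infinity and vanish in finite time \cite{BC}. In that range the proof
depends on the subharmonicity of $\int_0^t|\Phi(u)-\Phi(v)|\,ds$, which is
lost when the exponents differ.

For unequal exponents, B.H.~Song and H.Y.~Jian \cite{SJ}, F.~Feo,
J.L.~V\'azquez and B.~Volzone \cite{FVV}, and J.L.~V\'azquez \cite{V}
developed a theory of nonnegative solutions under the assumption
$\sum_im_i>n-2$. The same threshold appears in the theory of entropy solutions
with non-Lipschitz nonlinearities. For first order conservation laws,
S.N.~Kruzhkov, E.Yu.~Panov and Ph.~B\'enilan \cite{KP}, \cite{BK} obtained
uniqueness of bounded solutions under a condition on the product of the moduli
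of continuity of the fluxes, and \cite{KP} contains a counterexample when the
condition fails. Conditions of this type were extended to second order
equations by M.~Maliki and H.~Tour\'e \cite{MT}, and to anisotropic diffusion
by A.~Ou\'edraogo, M.~Maliki and J.D.~Zabsonr\'e \cite{OMZ}, who suggested
that their assumption is optimal. For powers the product condition corresponds
to $\sum_im_i\ge n-2$. B.~Andreianov and M.~Maliki \cite{AM} removed the
restriction on the diffusion when it is isotropic.

This leaves the question whether the Herrero--Pierre theorem holds for
\eqref{CP} when the exponents are unequal and $\sum_im_i<n-2$. We know of no
earlier uniqueness theorem or counterexample for this problem. We will show
that the answer depends on how often each exponent is repeated. Let
$\mu_1<\dots<\mu_k$ be the distinct values of the $m_i$, let $n_j$ be the
multiplicity of $\mu_j$, and let
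\begin{equation}\label{Lambda}
d_j=\min(n_j,2),\qquad \Lambda=\sum_{j=1}^kd_j(1-\mu_j).
\end{equation}
We fix $T>0$. Our results are as follows.

\begin{thm}\label{thm-unique}
Let $\Lambda\le2$. Then for any $u_0\in L^\infty_{loc}(\R^n)$ and
$f\in L^\infty_{loc}(\R^n\times[0,T])$ problem \eqref{CP} has exactly one
solution. The solution is a nondecreasing function of $u_0$ and $f$.
\end{thm}

\begin{thm}\label{thm-source}
Let $\Lambda>2$. Then there exist $0<u_0\in C^\infty(\R^n)$ and
$f=f(x)\in C^\infty(\R^n)$, both tending to zero as $|x|\to\infty$, such that
\eqref{CP} has two different bounded positive solutions in
$C^\infty(\R^n\times[0,T])$.
\end{thm}

\begin{thm}\label{thm-hom}
Let $\Lambda>2$. Then there exists $u_0\in C^\infty(\R^n)$ such that
\eqref{CP} with $f=0$ has two different solutions.
\end{thm}

\begin{cor}\label{cor}
The equation $u_t=\A u$ has a unique solution for every locally bounded
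initial value if and only if $\Lambda\le2$.
\end{cor}

Note that $\Lambda<2$ when $k=1$, in agreement with \cite{HP}. If no exponent
occurs more than twice, then $\Lambda\le2$ is the condition
$\sum_im_i\ge n-2$, which is therefore sharp in this case. In particular, for
$m<(n-2)/n$ uniqueness holds at $(m,\dots,m)$ and fails for all nearby
exponents that are pairwise different. On the other hand, consider
\[
u_t=\Delta_x(|u|^{a-1}u)+\Delta_y(|u|^{b-1}u),\qquad
(x,y)\in\R^{n_1}\times\R^{n_2},\quad n_1,n_2\ge2,\quad a\ne b.
\]
Here uniqueness holds if and only if $a+b\ge1$, however large $n_1$ and $n_2$
are. The initial value given by the proof of Theorem~\ref{thm-hom} need not be
bounded or nonnegative. We do not decide whether uniqueness holds for
$\Lambda>2$ and $f=0$ under one of these additional restrictions.

The paper is organized as follows. Section 2 contains the local estimates and
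the proof of Theorem~\ref{thm-unique}. In section 3 we prove
Theorem~\ref{thm-source} by constructing a stationary solution along which
mass can enter from infinity. In section 4 we deduce Theorem~\ref{thm-hom}.
There the source is replaced by many tall narrow bumps in the initial value,
which release their mass at a controlled rate.

We end the introduction with some definitions. We write
$x=(x^1,\dots,x^k)$, where $x^j\in\R^{n_j}$ collects the variables with
exponent $\mu_j$, and we let $\nabla_j$, $\Delta_j$ act on $x^j$. The
characteristic function of a set $E$ is $\chi_E$. Let $D\subset\R^n$ be open.
We say that $u$ is a \emph{solution in $D\times(0,T)$ with data $(u_0,f)$} if
$u_t=\A u+f$ in the sense of distributions, $u(\cdot,0)=u_0$, and for every
compact $K\subset D$,
\[
u,f\in L^\infty(K\times(0,T)),\quad \p_i\Phi_i(u)\in L^2(K\times(0,T)),\quad
u\in C([0,T];L^1(K)).
\]
A solution of \eqref{CP} is a solution with $D=\R^n$. Such solutions satisfy
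all the entropy identities \eqref{entropy} below, so the non-uniqueness in
Theorem~\ref{thm-hom} cannot be removed by an entropy condition.

\section{Existence and uniqueness of solutions}

Let $a_i=\Phi_i'$ and $\beta_i(s)=\int_0^s\sqrt{a_i}$. The functions
$\Phi_i^{-1}$ and $\beta_i\circ\Phi_i^{-1}$ are $C^1$. Hence a solution
satisfies, locally in $x$, $\nabla u,\p_i\beta_i(u)\in L^2$ and
$u_t\in L^2(0,T;H^{-1})$. If $\eta\in C^1(\R)$ is piecewise $C^2$, we may
therefore test the equation with $\eta'(u)\varphi$ and get
\begin{equation}\label{entropy}
\p_t\eta(u)-\sum_i\p_i^2q_i(u)+\eta''(u)\sum_i|\p_i\beta_i(u)|^2=\eta'(u)f,
\qquad q_i'=\eta'a_i.
\end{equation}
The first lemma is proved by doubling the variables as in \cite{C},
\cite{BeK}. We give the proof because $a_i$ is unbounded.

\begin{lem}\label{lem-kato}
If $u$, $v$ are solutions in $D\times(0,T)$ with sources $f$, $\tilde f$, then
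in the sense of distributions
\begin{equation}\label{kato}
\p_t(u-v)_+\le\sum_i\p_i^2(\Phi_i(u)-\Phi_i(v))_++(f-\tilde f)_+.
\end{equation}
\end{lem}
\begin{proof}
Let $\omega_\delta$ be an even mollifier on $\R$ and let
$\eta_\delta=(\cdot)_+*\omega_\delta$. Write $u=u(x,t)$, $v=v(y,s)$,
$h_i=(\Phi_i(u)-\Phi_i(v))_+$, and let $\psi(x,t,y,s)\ge0$ be a test function.
We apply \eqref{entropy} to $u$ with $\eta=\eta_\delta(\cdot-v)$ and to $v$
with $\eta=\eta_\delta(u-\cdot)$, normalizing $q_i$ to vanish when $u=v$.
Both families of functions $q_i$ converge boundedly to $h_i$ as
$\delta\to0$. Adding the two identities and using $X^2+Y^2\ge2XY$,
\begin{multline*}
\int\Big[(u-v)_+(\psi_t+\psi_s)+\sum_ih_i(\p_{x_i}^2+\p_{y_i}^2)\psi
+(f-\tilde f)_+\psi\Big]\\
\ge\limsup_{\delta\to0}2\sum_i\int\omega_\delta(u-v)\,
\p_{x_i}\beta_i(u)\,\p_{y_i}\beta_i(v)\,\psi.
\end{multline*}
Take $N>|u|,|v|$ on the support of $\psi$ and let
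\[
\Psi_i^\delta=\int_{-N}^u\int_v^N\omega_\delta(r-\xi)
\sqrt{a_i(r)a_i(\xi)}\,d\xi\,dr.
\]
Then $\p_{x_i}\p_{y_i}\Psi_i^\delta=-\omega_\delta(u-v)\,
\p_{x_i}\beta_i(u)\,\p_{y_i}\beta_i(v)$. Since $\sqrt{a_i}\in L^2_{loc}(\R)$,
$\Psi_i^\delta\to h_i$ boundedly. So the right hand side above equals
$-2\sum_i\int h_i\,\p_{x_i}\p_{y_i}\psi$, and
\[
\int\Big[(u-v)_+(\p_t+\p_s)\psi+\sum_ih_i(\p_{x_i}+\p_{y_i})^2\psi
+(f-\tilde f)_+\psi\Big]\ge0.
\]
We now take for $\psi$ the product of $\varphi(\frac{x+y}2,\frac{t+s}2)$ and
an approximate identity in $(x-y,t-s)$. In the limit we get \eqref{kato}.
\end{proof}

In particular, if $u_0\le v_0$, $f\le\tilde f$, and $(u-v)_+$ vanishes outside
$K\times(0,T)$ for some compact $K\subset D$, then $u\le v$.

\begin{lem}\label{lem-bound}
Let $u$ be a solution of \eqref{CP} and let $\Pi$ be a closed cube of side
$2\ell$. Then in the concentric cube of side $\ell$,
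\[
|u(x,t)|\le\sup_\Pi|u_0|+t\sup_{\Pi\times(0,T)}|f|
+C\sum_i(t/\ell^2)^{\frac1{1-m_i}},
\]
where $C$ depends only on the exponents.
\end{lem}
\begin{proof}
Assume that $\Pi$ is centred at $0$. For $\delta>0$ let
\[
B_i=C_0\left(\frac{(t+\delta)\ell^2}{(\ell^2-x_i^2)^2}\right)^{\frac1{1-m_i}},
\qquad B=\sup_\Pi|u_0|+t\sup_{\Pi\times(0,T)}|f|+\sum_iB_i.
\]
We have $0\le\p_i^2B_i\le C\ell^2(\ell^2-x_i^2)^{-2}B_i$. By concavity of
$s^{m_i}$, for $C_0$ large,
\[
\p_i^2B^{m_i}\le m_iB_i^{m_i-1}\p_i^2B_i\le
CC_0^{m_i-1}\frac{B_i}{t+\delta}\le\p_tB_i.
\]
Thus $B_t-\A B\ge|f|$ in the interior of $\Pi$, and $B\to\infty$ on $\p\Pi$.
By Lemma~\ref{lem-kato}, $\pm u\le B$. Let $\delta\to0$.
\end{proof}

\begin{lem}\label{lem-compact}
Let $u_l$ be solutions in $\R^n\times(0,T)$ whose data are bounded on compact
sets uniformly in $l$ and converge to $(u_0,f)$ in $L^1_{loc}$. Then a
subsequence converges in $L^1_{loc}(\R^n\times[0,T])$ to a solution of
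\eqref{CP}.
\end{lem}
\begin{proof}
By Lemma~\ref{lem-bound} the $u_l$ are locally uniformly bounded. We use
\eqref{entropy} with $\eta''=\min(a_i,N)$, $\eta(0)=\eta'(0)=0$, and a cutoff
function of $x$. Letting $N\to\infty$ we find that $\p_i\Phi_i(u_l)$ is bounded
in $L^2_{loc}(\R^n\times[0,T])$. Hence, locally in $x$, $u_l$ is bounded in
$L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. This space embeds compactly in $L^2$ and
continuously in $C([0,T];L^2)$, and the lemma follows.
\end{proof}

If the data are bounded and periodic in $x$, then \eqref{CP} has a periodic
solution. To see this we mollify $\Phi_i$ and the data, solve the resulting
uniformly parabolic problem \cite{LSU}, and pass to the limit by the maximum
principle and the proof of Lemma~\ref{lem-compact}. Integrating \eqref{kato}
over a period cell $\Pi$, we see that periodic solutions are unique and
ordered by their data, and that
\begin{equation}\label{contraction}
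\|u(t)-v(t)\|_{L^1(\Pi)}\le\|u_0-v_0\|_{L^1(\Pi)}
+\|f-\tilde f\|_{L^1(\Pi\times(0,t))}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
For existence we extend the data periodically from larger and larger cubes and
apply Lemma~\ref{lem-compact}. This works for all exponents.

Let $u$, $v$ be solutions with $u_0\le v_0$, $f\le\tilde f$, and let
$w=(u-v)_+$. By Lemma~\ref{lem-kato}, $w_t\le\sum_j\Delta_jh_j$ with
$0\le h_j\le2w^{\mu_j}$. We use the cutoff argument of \cite{HP} with the
weight
\[
\Gamma(x)=\prod_j(1+|x^j|^2)^{-(n_j-d_j)/2}
\]
(cf.\ \cite{AM} for weights of this kind in the isotropic case). It satisfies
$\Delta_j\Gamma\le0$ and $|\nabla_j\Gamma|\le C\Gamma/|x^j|$ for every $j$.
For $R\ge1$ let $R_j=R^{(1-\mu_j)/2}$ and $\zeta=\prod_j\xi(|x^j|/R_j)$, where
$0\le\xi\le1$ is smooth, $\xi=1$ on $[0,1]$ and $\xi=0$ on $[2,\infty)$. Let
$\varphi=\Gamma\zeta^N$ with $N=2/(1-\mu_k)$, and let
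\[
E_R=\{x:1\le\max_j|x^j|/R_j\le2\}.
\]
Since $N-2\ge N\mu_j$ and $\Lambda\le2$,
\[
\Delta_j\varphi\le CR^{\mu_j-1}\Gamma\zeta^{N\mu_j}\chi_{E_R},\qquad
\int_{E_R}\Gamma\,dx\le C\prod_jR_j^{d_j}=CR^{\Lambda/2}\le CR.
\]
By H\"older's inequality,
\begin{equation}\label{Y}
\int w(t)\varphi\,dx\le C\sum_j\int_0^t
\Big(\int_{E_R}w(s)\varphi\,dx\Big)^{\mu_j}ds,
\end{equation}
with $C$ independent of $R$. As $\mu_j<1$, this bounds $\int w(t)\varphi\,dx$
uniformly in $R$ and $t\le T$. Hence $\sup_t\int w(t)\Gamma\,dx<\infty$. The
sets $E_R$ leave every compact set as $R\to\infty$. By dominated convergence
the right hand side of \eqref{Y} tends to zero. Thus $w=0$.
\end{proof}

The uniqueness proof uses only \eqref{kato} and continuity in $L^1_{loc}$. It
therefore applies also to unbounded solutions with locally integrable data in
any class for which \eqref{kato} holds.

\section{Non-uniqueness of bounded positive solutions}

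In this section we assume that $\Lambda>2$. We choose $0<\e<1-\mu_k$ so small
that the numbers $b_j=(1-\mu_j-\e)/2$ satisfy $\sum_jd_jb_j>1$. We then choose
$\sigma_j>n_j-d_j$ so close to $n_j-d_j$ that
\begin{equation}\label{Qgamma}
Q-\gamma>1,\qquad\mbox{where}\quad Q=\sum_jn_jb_j,\quad
\gamma=\sum_j\sigma_jb_j.
\end{equation}
We say that a function $F$ on $\R^n\setminus\{0\}$ has \emph{degree} $s$ if
\[
F(r^{b_1}x^1,\dots,r^{b_k}x^k)=r^sF(x)\qquad\forall r>0.
\]
The operator $\Delta_j$ lowers the degree by $2b_j=1-\mu_j-\e$.

\begin{lem}\label{lem-rho}
There is a smooth positive function $\rho$ of degree $1$ such that
$\max_j\Delta_j\rho^{-\gamma}>0$ at every point of $\R^n\setminus\{0\}$.
\end{lem}
\begin{proof}
Let $G$ be the mollification of $\max(z_1,\dots,z_k)$ by a standard mollifier
on $\R^k$ of radius $N$. Then
\[
G(z_1+t,\dots,z_k+t)=G(z)+t,\qquad\sum_j\p_jG=1,\qquad|D^2G|\le C/N,
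\]
and $\p_jG=0$ wherever $z_j<\max_{j'}z_{j'}-2N$. Let $\rho=e^{G(z)}$ with
$z_j=b_j^{-1}\log|x^j|$. By the last property $\rho$ extends smoothly to the
points $x\ne0$ at which some $x^j$ vanishes, and it is independent of that
$x^j$ near such a point. Clearly $\rho$ has degree $1$.

Fix $x\ne0$ and let $s_j=\gamma\,\p_jG/b_j$. Since
$\sum_js_jb_j=\gamma=\sum_j\sigma_jb_j$, there is $j$ with $s_j\ge\sigma_j$.
For this $j$ we have $x^j\ne0$ and
\[
|x^j|^2\rho^\gamma\Delta_j\rho^{-\gamma}
=s_j(s_j+2-n_j)-\gamma b_j^{-2}\p_j^2G\ge\sigma_j(\sigma_j+2-n_j)-C/N.
\]
As $\sigma_j>\max(0,n_j-2)$, this is positive for $N$ large.
\end{proof}

The set $\Sigma=\{\rho=1\}$ is a smooth hypersurface diffeomorphic to a
sphere. We identify functions on $\Sigma$ with functions of degree $0$. The
next lemma uses the fact that the $\mu_j$ are distinct: by choosing the size of
a background solution we can make any one of the operators $\Delta_j$ dominant
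in the linearized equation.

\begin{lem}\label{lem-U}
There exist constants $c_j>0$ and smooth positive functions $U$ and $\phi$, of
degrees $-1$ and $-\gamma$, such that $L\phi>0$, where
$L=\sum_jc_j\mu_jU^{\mu_j-1}\Delta_j$.
\end{lem}
\begin{proof}
Let $\phi_0=\rho^{-\gamma}$ and $D_j=\Delta_j\phi_0|_\Sigma$. By Sard's theorem
there is a common regular value $d$ of $D_1,\dots,D_k$ with
$0<d<\min_\Sigma\max_jD_j$. Let $\zeta_j=D_j-d$. We put
\[
c_j=\mu_j^{-1}e^{-N\mu_j^2},\qquad U=\rho^{-1}e^{2N\tau},
\]
where $N$ and a smooth function $\tau:\Sigma\to[\mu_1,\mu_k]$ are to be chosen.
At points of $\Sigma$,
\[
L=e^{N(\tau^2-2\tau)}\sum_je^{-N(\tau-\mu_j)^2}\Delta_j.
\]
We fix $N$ so large that $\sum_{j'}e^{-N(\mu_j-\mu_{j'})^2}D_{j'}\ge d/2$
wherever $\zeta_j>0$.

Let $\tau_0(x)=\mu_j$, where $j$ is the first index with $\zeta_j(x)>0$. This
function is locally constant off the zero sets of the $\zeta_j$. For small
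$\delta>0$ let $Z=\bigcup_j\{|\zeta_j|<\delta\}$, and choose $\tau$ smooth and
equal to $\tau_0$ outside $Z$. On $\Sigma$ the coefficients of $L$ lie between
two positive constants, and $L\phi_0\ge c-C\chi_Z$. These constants, and the
constants $c,C>0$ below, do not depend on $\delta$.

Let $\Theta$ be smooth with $\Theta(0)=\Theta'(0)=0$ and
$\chi_{[-\delta,\delta]}\le\Theta''\le\chi_{[-2\delta,2\delta]}$. Then
$\Theta\ge0$, and $\Theta+|\Theta'|\le C\delta$ on bounded sets. Since $d$ is a
regular value, $|\nabla\zeta_j|\ge c$ on $\Sigma\cap\{|\zeta_j|<\delta\}$.
Hence $\phi=\phi_0(1+N'\sum_j\Theta(\zeta_j))$ satisfies
\[
L\phi\ge c-C\chi_Z+cN'\chi_Z-CN'\delta\quad\mbox{on }\Sigma.
\]
We take first $N'$ large and then $\delta$ small. Then $L\phi>0$ on $\Sigma$,
and by homogeneity everywhere.
\end{proof}

Replacing $x^j$ by $x^j/\sqrt{c_j}$, which preserves degrees, we may assume that
$c_j=1$. The linearization of $\A$ at $U$ is then
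\[
L^*w=\sum_j\Delta_j(\mu_jU^{\mu_j-1}w).
\]
Both $L$ and $L^*$ raise the degree by $\e$.

\begin{lem}\label{lem-w}
There exist $\kappa>0$ and smooth positive functions $w_0$ and $w_1$, of
degrees $-Q-\e$ and $\gamma-Q-\e$, such that $L^*w_0=0$ and
$L^*w_1=\kappa\rho^\e w_1$.
\end{lem}
\begin{proof}
For any $s$ the map $\psi\mapsto\rho^{-s-\e}L^*(\rho^s\psi)$ is a second order
elliptic operator on the closed connected manifold $\Sigma$. By the
Krein--Rutman theorem it has a positive eigenfunction. So there are a smooth
$w>0$ of degree $s$ and $\kappa\in\R$ with $L^*w=\kappa\rho^\e w$.

Let $\psi$ be smooth of degree $-s-Q-\e$, and let $h_j=\mu_jU^{\mu_j-1}w$. Then
$wL\psi-\psi L^*w$ is the divergence of the vector field with components
$h_j\nabla_j\psi-\psi\nabla_jh_j$. The $j$-th component has degree $b_j-Q$, so
the flux of this field through $\{\rho=r\}$ does not depend on $r$. Hence
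\[
\int_{1<\rho<2}wL\psi\,dx=\kappa\int_{1<\rho<2}\rho^\e w\psi\,dx.
\]
For $s=-Q-\e$ we take $\psi=1$ and get $\kappa=0$. For $s=\gamma-Q-\e$ we take
$\psi=\phi$ and get $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-source}]
Let $u_0$ be smooth and positive on $\R^n$ with $u_0=U$ for $\rho\ge1$, and let
$f=-\A u_0$. For $\rho\ge1$ these functions have the negative degrees $-1$ and
$\e-1$, so they tend to zero at infinity. The function $u(x,t)=u_0(x)$ solves
\eqref{CP}.

For large $N$ let
\[
W=w_1-(N/t)^{\gamma/\e}w_0,\qquad
\Omega=\{(x,t):x\ne0,\ 0<t\le T,\ W>0\}.
\]
Since $w_1/w_0$ is comparable to $\rho^\gamma$, the set $\Omega$ is not empty,
and
\begin{equation}\label{Omega}
t\rho^\e\ge cN\quad\mbox{in }\Omega.
\end{equation}
Here and below $c,C>0$ are independent of $N$. In particular $\rho>1$ in
$\Omega$ for $N$ large. In $\Omega$ the second term of $W$ is smaller than
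$w_1$. Hence
\[
W_t\le Cw_1/t\le CN^{-1}\rho^\e w_1,\qquad L^*W=\kappa\rho^\e w_1,
\]
and by homogeneity
\[
|\nabla_j^p(W/U)|\le C\rho^{-pb_j}w_1/U\quad(p=0,1,2),\qquad
w_1/U\le C\rho^{-\nu},
\]
where $\nu=Q+\e-\gamma-1>0$ by \eqref{Qgamma}. Let
$G_j(s)=(1+s)^{\mu_j}-1-\mu_js$. As $G_j(0)=G_j'(0)=0$,
\[
|\A(U+W)-\A U-L^*W|=\Big|\sum_j\Delta_j\big(U^{\mu_j}G_j(W/U)\big)\Big|
\le C\rho^{\e-\nu}w_1.
\]
By \eqref{Omega} we can therefore fix $N$ such that in $\Omega$,
\begin{equation}\label{sub}
(u_0+W)_t-\A(u_0+W)-f\le\rho^\e w_1(CN^{-1}-\kappa+C\rho^{-\nu})<0.
\end{equation}

Let $W_+=W\chi_\Omega$. It is bounded, and by \eqref{Omega} it vanishes on any
ball $B_R$ for small $t$. Choose smooth lateral values on $\p B_R\times[0,T]$
which lie between $u_0+W_+$ and $u_0+\sup W_+$ and equal $u_0$ for small $t$.
Let $v_R$ be the classical solution of $v_t=\A v+f$ in $B_R\times(0,T]$ with
these lateral values and initial value $u_0$. It exists by \cite{LSU}, because
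the maximum principle gives
\[
0<u_0\le v_R\le\sup u_0+\sup W_++T\sup|f|.
\]
By \eqref{sub} and the maximum principle in $\Omega\cap(B_R\times(0,T])$ we
also have $v_R\ge u_0+W_+$. Setting $v_R=u_0$ for $t<0$ gives a solution for
all $t\le T$. The equations for $v_R$ are uniformly parabolic on compact sets,
uniformly in $R$. By the interior estimates of \cite{LSU} a subsequence
converges to a bounded solution $v\in C^\infty(\R^n\times[0,T])$ of
\eqref{CP}. Since $v\ge u_0+W_+$, we have $v\ne u$.
\end{proof}

\section{Non-uniqueness without a source term}

We continue to assume that $\Lambda>2$. Let $e_i=(1-m_i)/2$. Then
$\sum_ie_i\ge\Lambda/2>1$, so
\[
\theta=\Big(\sum_ie_i\Big)^{-1}\in(0,1),\qquad
\alpha=2(1-\theta)\min_ie_i>0.
\]
Fix a smooth function $S_0\ge0$ supported in $[-1,1]^n$, with $\int S_0=1$ and
$\Phi_i(S_0)\in C^2$ for all $i$. Suppose that the data $(S_0,0)$ have two
solutions on some time interval. Then Theorem~\ref{thm-hom} follows from the
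invariance of the equation under $(x,t)\mapsto(rx,r^2t)$. \emph{We may
therefore assume that these data have exactly one solution $S$ on every time
interval.}

Given $c>0$, $\lambda>0$ and a large number $H$, let
\[
r_i=\lambda^{1/2}H^{-e_i},\qquad
\ell_i=c^{-1/n}\lambda^{1/2}H^{-(1-\theta)e_i}.
\]
Then
\begin{equation}\label{cells}
H\prod_ir_i=c\prod_i\ell_i,\qquad \ell_i\to0,\quad \ell_i/r_i\to\infty
\quad\mbox{as }H\to\infty.
\end{equation}
We tile $\R^n$ by boxes with sides $\ell_1,\dots,\ell_n$, which we call
\emph{cells}. The \emph{bump} of the cell with centre $z$ is the function
\[
HS_0\Big(\frac{x_1-z_1}{r_1},\dots,\frac{x_n-z_n}{r_n}\Big).
\]
Its mean over the cell is $c$. If $u$ is a solution with source $f$, then
\begin{equation}\label{rescale}
u^z(y,s)=H^{-1}u(z_1+r_1y_1,\dots,z_n+r_ny_n,\lambda s)
\end{equation}
is a solution whose source is $\lambda H^{-1}f$, evaluated at the same point.
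In the variable $y$ the bump becomes $S_0$, and the cell expands to $\R^n$ as
$H\to\infty$.

The next lemma says that little mass is carried by values between order one
and order $H$.

\begin{lem}\label{lem-P}
Let $K_0\ge0$ and $K=c+K_0(1+T)$. Let $\sigma$ be the sum of the bumps of all
cells, and let $P$ be the periodic solution with data $(K_0+\sigma,K_0)$. If
$\Pi$ is a cell, $0<\delta\le\sup S_0$ and $\delta H\ge4K$, then
\begin{equation}\label{tight}
\frac1{|\Pi|}\int_0^T\!\!\int_\Pi\min(P,\delta H)\chi_{\{P>4K\}}\,dx\,dt
\le C\delta^\alpha.
\end{equation}
The constant $C$ depends only on $K$, $c$, $\lambda$, $S_0$ and the exponents.
\end{lem}
\begin{proof}
We have $P\ge K_0$, and the mean of $P(t)$ over $\Pi$ is at most $K$. Let
$2K\le s\le\delta H/2$ and $X=\min((P-s)_+,s)/s$. We integrate \eqref{entropy}
over $\Pi\times(0,T)$, with $\eta''=s^{-1}\chi_{(s,2s)}$ and $\eta=0$ on
$(-\infty,s)$. Since $0\le\eta'\le1$, this gives
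\[
\frac1{|\Pi|}\int_0^T\!\!\int_\Pi|\p_iX|^2\,dx\,dt\le Cs^{-m_i}.
\]
Divide the $i$-th side of $\Pi$ into $N_i=\lfloor(s/2K)^{\theta e_i}\rfloor$
equal parts. Then $\prod_iN_i\le s/2K$, so each of the resulting boxes has
volume at least $2K|\Pi|/s$. By Chebyshev's inequality $X(\cdot,t)$ vanishes on
at least half of each box. By the Poincar\'e inequality in each box,
\begin{align*}
\frac s{|\Pi|}\int_0^T\!\!\int_\Pi\chi_{\{P>2s\}}\,dx\,dt
&\le\frac s{|\Pi|}\int_0^T\!\!\int_\Pi X^2\,dx\,dt
\le C\sum_i(\ell_i/N_i)^2s^{2e_i}\\
&\le C\sum_i(s/H)^{2(1-\theta)e_i}\le C(s/H)^\alpha.
\end{align*}
The integrand in \eqref{tight} is at most $4\sum s\chi_{\{P>2s\}}$, where $s$
runs over the numbers $2K,4K,8K,\dots$ not exceeding $\delta H/2$. Summing the
geometric series we get \eqref{tight}.
\end{proof}

\begin{lem}\label{lem-q}
Let $M(t)=\int S(x,t)\,dx$ and $q=-M'$. Then $M$ is Lipschitz and
nonincreasing, $M(0)=1$, and $M(t)\to0$ as $t\to\infty$. Moreover the functions
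$t\mapsto q(t/\lambda)$, $\lambda>0$, span a dense subspace of $L^1(0,T)$.
\end{lem}
\begin{proof}
Let $P$ be as in Lemma~\ref{lem-P} with $K_0=0$ and $c=\lambda=1$, now defined
for all $t>0$. By Lemma~\ref{lem-compact} and the uniqueness of $S$,
$P^z\to S$ in $L^1_{loc}$ as $H\to\infty$. The periodic extension of $S_0$ is a
stationary solution with source $-\A S_0$. By \eqref{contraction},
$t\mapsto P^z(t)$ is therefore Lipschitz in $L^1$ of a period cell, with
constant $\|\A S_0\|_{L^1}$. By Fatou's lemma $t\mapsto S(t)$ is Lipschitz in
$L^1(\R^n)$, so $M$ is Lipschitz.

By Lemma~\ref{lem-bound}, $S\to0$ as $|x|\to\infty$, uniformly for bounded $t$.
Lemma~\ref{lem-kato} then shows that $\int(S-\delta)_+\,dx$ is nonincreasing
for each $\delta>0$. Hence so is $M$. We now apply \eqref{tight} with
$\delta=\sup S_0$. Here $P\le\delta H$, and $K=1$ does not depend on $T$. By
\eqref{cells} and Fatou's lemma, $\int_0^\infty M\,dt\le C$. So $M(t)\to0$.
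Thus $q$ is bounded, $q\ge0$ and $\int_0^\infty q\,dt=1$.

Suppose that $h\in L^\infty(0,T)$ and $\int_0^Th(t)q(t/\lambda)\,dt=0$ for all
$\lambda>0$. Multiplying by $\lambda^{-p-1}$ with $0<p<1$ and integrating in
$\lambda$,
\[
\int_0^Th(t)t^{-p}\,dt\cdot\int_0^\infty q(s)s^{p-1}\,ds=0.
\]
The second factor is finite and positive. The first is analytic for
$\mathrm{Re}\,p<1$, so it vanishes there identically. Hence all moments of $h$
vanish and $h=0$. The density follows from the Hahn--Banach theorem.
\end{proof}

By an \emph{elementary source} we mean a function
\[
g(x,t)=c\lambda^{-1}q(t/\lambda)\chi_A(x),
\]
where $c\ne0$, $\lambda>0$ and $A$ is a closed cube. For such $g$ we form the
cells and bumps with the parameters $|c|$, $\lambda$, $H$. We let $\sigma_H$ be
the sum of the bumps of the cells contained in $A$, multiplied by the sign of
$c$. We now show that $g$ can be traded for $\sigma_H$.

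\begin{lem}\label{lem-trade}
Let $g$ be an elementary source, and let $H_l\to\infty$, $R_l\to\infty$. Let
$u_l$ and $v_l$ be solutions of period $2R_l$ in each variable, whose data on
$(-R_l,R_l)^n$ are
\[
(u_{0,l},f_l)\qquad\mbox{and}\qquad(u_{0,l}+\sigma_{H_l},f_l-g).
\]
Suppose that on each compact set $(u_{0,l},f_l)$ coincides with a fixed pair
$(u_0,f)$ for all large $l$. Then $u_l-v_l\to0$ in measure on compact subsets
of $\R^n\times[0,T]$.
\end{lem}
\begin{proof}
Since the $\Phi_i$ are odd we may assume that $c>0$. It suffices to prove the
claim along a subsequence. By Lemma~\ref{lem-compact} we may assume that $u_l$
converges to a solution $u$ with data $(u_0,f)$. We write $H=H_l$.

\smallskip\noindent\emph{Step 1: $v_l$ converges in measure.}
Let $B$ be any open ball containing $A$. By Lemma~\ref{lem-bound} the $v_l$ are
uniformly bounded on compact sets disjoint from $A$. Choose $K_0$ larger than
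$|v_l|$ near $\p B$, and larger than $|u_0|$ and $|f-g|$ in $B$. With $P$ and
$K$ as in Lemma~\ref{lem-P}, Lemma~\ref{lem-kato} gives
\begin{equation}\label{vP}
-K\le v_l\le P\quad\mbox{in }B\times(0,T).
\end{equation}
So $v_l$ is bounded in $L^\infty(0,T;L^1(B))$. By \eqref{tight} and Chebyshev's
inequality, the measure of $\{v_l>4K\}$ in $B\times(0,T)$ is at most
$C\delta^\alpha+C/(\delta H)$ for every small $\delta$ and large $l$. Hence it
tends to zero.

We use \eqref{entropy} with $\eta''=\min(a_i,N)\chi_{(-5K,5K)}$ and let
$N\to\infty$. These functions $\eta$ have uniformly bounded derivatives. It
follows that $\chi_{\{v_l<5K\}}\p_i\Phi_i(v_l)$ is bounded in $L^2$, locally in
$B$. Now let $\eta$ be smooth and nondecreasing, with $\eta(s)=s$ for $s\le4K$
and $\eta$ constant for $s\ge5K$. Locally in $B$, $\eta(v_l)$ is bounded in
$L^2(0,T;H^1)$, and by \eqref{entropy} $\p_t\eta(v_l)$ is bounded in
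$L^1(0,T;H^{-n-2})$. By the Aubin--Lions--Simon theorem (Corollary 4 of
\cite{S}) a subsequence of $\eta(v_l)$ converges in $L^2$.

Since $B$ is arbitrary, a subsequence of $v_l$ converges almost everywhere to
a locally bounded function $v$ with
$\p_i\Phi_i(v)\in L^2_{loc}(\R^n\times[0,T])$. As $m_i<1$ and $v_l$ is locally
bounded in $L^1$,
\begin{equation}\label{Phi-conv}
\Phi_i(v_l)\to\Phi_i(v)\quad\mbox{in }L^1_{loc}(\R^n\times[0,T]).
\end{equation}

\smallskip\noindent\emph{Step 2: $v$ is a solution with data $(u_0,f)$.}
Fix a small $\delta>0$ and write $v_l=\min(v_l,\delta H)+(v_l-\delta H)_+$. By
\eqref{vP}, \eqref{tight} and bounded convergence,
\begin{equation}\label{low}
\limsup_{l\to\infty}\|\min(v_l,\delta H)-v\|_{L^1(B\times(0,T))}
\le C\delta^\alpha.
\end{equation}
To treat the second term we use the rescaling \eqref{rescale} in each cell that
meets $B$. On any cube of fixed size centred in the rescaled cell, the source
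of $v_l^z$ is $O(1/H)$. Its initial value there is $S_0+O(1/H)$ if the cell is
contained in $A$, and $O(1/H)$ otherwise. We apply Lemma~\ref{lem-bound} with
cubes of large fixed side. It gives $R_\delta$ such that, for large $l$,
$v_l^z\le\delta$ at all points of the rescaled cell with $|y|\ge R_\delta$. If
the cell is not contained in $A$, it gives $v_l^z\le\delta$ in the whole
rescaled cell.

For cells contained in $A$ we have $v_l^z\to S$ in $L^1_{loc}$, by
Lemma~\ref{lem-compact} and the uniqueness of $S$. This holds for every choice
of $z=z_l$, so it is uniform in $z$. By \eqref{cells} the mean of
$(v_l-\delta H)_+$ over such a cell therefore converges in $L^1(0,T)$,
uniformly in $z$, to
\[
c\int(S(y,t/\lambda)-\delta)_+\,dy.
\]
The cells shrink and fill $A$. Combining this with \eqref{low} and letting
$\delta\to0$, we obtain
\[
v_l\rightharpoonup v+c\chi_AM(t/\lambda),\qquad
\sigma_{H_l}\rightharpoonup c\chi_A,
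\]
as measures on $\R^n\times[0,T]$ and on $\R^n$ respectively. With
\eqref{Phi-conv} we can pass to the limit in the weak form of the problem for
$v_l$. We get
\[
\p_t\big(v+c\chi_AM(t/\lambda)\big)=\A v+f-g,
\]
with initial value $u_0+c\chi_A$. Since $\p_t(c\chi_AM(t/\lambda))=-g$ and
$M(0)=1$, $v$ solves \eqref{CP}. Its continuity in time follows as in
Lemma~\ref{lem-compact}.

\smallskip\noindent\emph{Step 3: $v=u$.}
Let $\xi\in C_c^\infty(\R^n)$ with $0\le\xi\le1$ and $\xi=1$ near $A$. The data
of $u_l$ and $v_l$ agree on the support of $1-\xi$ in $(-R_l,R_l)^n$. We test
\eqref{kato} for the pairs $(u_l,v_l)$ and $(v_l,u_l)$ with $1-\xi$ over this
period cell. By Fatou's lemma and \eqref{Phi-conv}, for almost every $t$,
\[
\int|u-v|(t)(1-\xi)\,dx\le-\sum_i\int_0^t\!\!\int|\Phi_i(u)-\Phi_i(v)|\,
\p_i^2\xi\,dx\,ds.
\]
By Step 2 and Lemma~\ref{lem-kato},
\[
\int|u-v|(t)\,\xi\,dx\le\sum_i\int_0^t\!\!\int|\Phi_i(u)-\Phi_i(v)|\,
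\p_i^2\xi\,dx\,ds.
\]
Adding the two inequalities we get $u=v$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hom}]
Let $u\ne v$ be the solutions of Theorem~\ref{thm-source}, with data
$(u_0,f)$. Choose a ball $B$ such that the pseudometric
\[
d(u,v)=\int_0^T\!\!\int_B\min(|u-v|,1)\,dx\,dt
\]
is positive for this pair, and let $\delta=d(u,v)/5$. By Lemma~\ref{lem-q} we
can approximate $f$ on each unit cube by a finite sum of elementary sources
supported in that cube. This gives elementary sources $g_1,g_2,\dots$, with
cubes $A_1,A_2,\dots$ of which only finitely many meet any compact set, such
that
\[
\Big\|f-\sum_pg_p\Big\|_{L^1(\R^n\times(0,T))}\le\delta/T.
\]

For large $R$ let $0\le\xi_R\le1$ be smooth, supported in $(-R,R)^n$, and equal
to $1$ on $C_R=[-R/2,R/2]^n$. The periodic extensions of $\xi_Ru+1-\xi_R$ and
$\xi_Rv+1-\xi_R$ are smooth and positive. So they are periodic solutions, and
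on $C_R$ their data are $(u_0,f)$. We replace their sources on $C_R$ by
$\sum_pg_p$, and call the resulting periodic solutions $u^{0,R}$ and
$v^{0,R}$. By \eqref{contraction},
\[
d(u^{0,R},v^{0,R})\ge3\delta.
\]

We now define $u^{p,R}$ and $v^{p,R}$ inductively. Their data on $(-R,R)^n$ are
obtained from those of $u^{p-1,R}$ and $v^{p-1,R}$ by subtracting $g_p$ from
the source and adding to the initial value the function $\sigma^p=\sigma_H$
associated with $g_p$. We claim that there are $H$ and $R_p>R_{p-1}+1$ such
that
\[
d(u^{p,R},u^{p-1,R})\le2^{-p}\delta,\qquad
d(v^{p,R},v^{p-1,R})\le2^{-p}\delta\qquad\forall R\ge R_p.
\]
Otherwise one of these inequalities would fail along sequences $H\to\infty$,
$R\to\infty$, contrary to Lemma~\ref{lem-trade}. Consequently
\[
d(u^{p,R_p},v^{p,R_p})\ge\delta\qquad\forall p.
\]

The function $\tilde u_0=u_0+\sum_p\sigma^p$ is smooth, since the sum is
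locally finite. On each compact set the data of both $u^{p,R_p}$ and
$v^{p,R_p}$ equal $(\tilde u_0,0)$ for all large $p$. By
Lemma~\ref{lem-compact}, along a subsequence they converge to solutions
$\tilde u$ and $\tilde v$ of \eqref{CP} with data $(\tilde u_0,0)$. Since
$d(\tilde u,\tilde v)\ge\delta$, these solutions are different.
\end{proof}

Corollary~\ref{cor} follows from Theorem~\ref{thm-unique} and
Theorem~\ref{thm-hom}.

\end{document}
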